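\documentclass[preprint,prstab,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Spin precession frequency in storage rings with arbitrary electric focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of spin motion in a storage ring has been solved with an explicit bound on the error. The bound holds for arbitrary fields and trajectories and allows for an electric dipole moment. For a uniform magnetic field with arbitrary electric focusing, the g$-$2 phase has been reduced to an integral along the trajectory, without expansion in the betatron amplitudes or the momentum deviation. The pitch and electric field corrections have been found through third order for an arbitrary lattice, and their leading terms have been obtained in closed form for discrete quadrupoles. It is shown that alternating-gradient focusing can cancel the electric field correction through third order. The oscillatory term earlier proposed for fitting is shown to be absent from the longitudinal polarization.
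\end{abstract}

\maketitle

\section{Introduction}

The muon anomalous magnetic moment has been measured in a storage ring to 127 ppb \cite{Final}. The observed precession frequency must be corrected for the vertical betatron oscillation and for the focusing electric field. The standard expressions for these two corrections are \cite{BNL,BD}
\begin{equation}
C_p=\frac n2\langle y^2\rangle,\qquad C_e=2n(1-n)\beta^2x_e^2,
\label{std}
\end{equation}
where $n$ is the field index, while $y$ and $x_e$ are the vertical and the mean radial displacements in units of the ring radius. Eqs. (\ref{std}) are of second order, and they presuppose linear focusing which is uniform around the ring. The real quadrupoles are nonlinear and occupy 43\% of the circumference.

The pitch correction for a harmonic oscillation was calculated in Refs. \cite{GF,FPL,FF}. Silenko \cite{Sil} derived an exact equation of spin motion in cylindrical coordinates, solved it to second order, and supplemented Farley's formula \cite{FPL} by an oscillatory term. The radial oscillation was considered by Fukuyama \cite{Fuk}. Kim and Semertzidis \cite{KS} included the displacement of the equilibrium orbit in a ring with continuous focusing. The dependence of $C_e$ on the betatron amplitude, caused by the curvature and nonlinearity of the quadrupoles, was estimated in Refs. \cite{Rubin,BD}. For the real lattice, the accuracy of Eqs. (\ref{std}) has been established by tracking \cite{BNL,BD}. Recently, Valetov, Makino, and Berz \cite{VMB} obtained the chromaticity of the ring with discrete quadrupoles analytically and left the corresponding derivation of $C_e$ and $C_p$ for future work.

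The aim of the present paper is to remove the restrictions on the lattice and on the amplitudes. We solve the exact equation of spin motion with a rigorous error bound, Eq. (\ref{bound}), which remains valid at resonances and for irregular trajectories. The g$-$2 frequency is then given by Eq. (\ref{wa}). From it we derive the pitch and electric field corrections through third order, first for an arbitrary nonlinear field and then in terms of the lattice functions, Eqs. (\ref{Ce3})--(\ref{Cp3}). To our knowledge, neither the bound nor these general third-order formulas have been given before.

We put $c=1$. Angular brackets denote time averages.

\section{BASIC EQUATIONS FOR THE MOMENTUM AND THE SPIN}

Let $\bm N=\bm p/p$, and let the signs $\|$ and $\bot$ mark the components parallel and orthogonal to $\bm N$. The Lorentz equation $\dot{\bm p}=e(\bm E+\bm\beta\times\bm B)$ gives
\begin{equation}
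\dot{\bm N}=\bm\omega\times\bm N,\qquad
\bm\omega=-\frac{e}{\gamma m}\left(\bm B_\bot-\frac{\bm\beta\times\bm E}{\beta^2}\right).
\label{om}
\end{equation}
The rest-frame spin obeys the Thomas-Bargmann-Michel-Telegdi equation \cite{T,BMT}. With the electric dipole moment (EDM) $d=e\eta/(4m)$ included \cite{Sil}, it reads $\dot{\bm s}=\bm\Omega\times\bm s$, where
\begin{eqnarray}
\bm\Omega&=&-\frac em\left[\left(a+\frac1\gamma\right)\bm B_\bot+\frac{1+a}{\gamma}\bm B_\|-\left(a+\frac1{\gamma+1}\right)\bm\beta\times\bm E\right]\nonumber\\
&&-\frac{e\eta}{2m}\left(\bm E_\bot+\frac{\bm E_\|}{\gamma}+\bm\beta\times\bm B\right),\qquad a=\frac{g-2}2 .
\label{BMT}
\end{eqnarray}

The electric field can be eliminated. According to Eq. (\ref{om}), $e\bm\beta\times\bm E/m=\beta^2(\gamma\bm\omega+e\bm B_\bot/m)$, and the EDM term is expressed through the components of $\dot{\bm p}$. Using $\beta^2/(\gamma+1)=(\gamma-1)/\gamma^2$, we find
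\begin{equation}
\bm\Omega=(1+\kappa)\bm\omega-\frac{e(1+a)}{m}\left(\frac{\bm B_\bot}{\gamma^2}+\frac{\bm B_\|}{\gamma}\right)-\frac{\eta}{2m}\left(p\dot{\bm N}+\frac{\dot p}{\gamma}\bm N\right),
\qquad \kappa=a\beta^2\gamma-\frac1\gamma .
\label{Om}
\end{equation}
The coefficient $\kappa$ vanishes at the magic momentum $p=m/\sqrt a$.

\section{EQUATION OF SPIN MOTION IN TILTED CYLINDRICAL AXES}

The g$-$2 experiment measures the longitudinal polarization $\bm N\cdot\bm s$. It is therefore useful to make this quantity one of the components of the spin. As in Ref. \cite{Sil}, let the $z$-axis be vertical, and let the horizontal axes $\bm e_\rho,\bm e_\phi$ turn through the angle $\phi$ together with the horizontal projection of the momentum. We tilt these axes by the pitch angle $\psi$:
$$
\bm e_1=\bm e_\rho,\qquad \bm e_2=\bm N=\bm e_\phi\cos\psi+\bm e_z\sin\psi,\qquad \bm e_3=\bm e_z\cos\psi-\bm e_\phi\sin\psi .
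$$
The relation between cylindrical and momentum-based axes is discussed in Ref. \cite{Sil15}. In the new basis,
$$
\bm\omega=\dot\psi\,\bm e_1+\dot\phi\cos\psi\,\bm e_3,\qquad \dot{\bm N}=\dot\psi\,\bm e_3-\dot\phi\cos\psi\,\bm e_1 .
$$
The basis itself rotates with the angular velocity $\dot\psi\bm e_1+\dot\phi\bm e_z=\bm\omega+\dot\phi\sin\psi\,\bm e_2$. Subtracting it from Eq. (\ref{Om}), we obtain $\dot{\bm s}=\bm W\times\bm s$ for the components of the spin, with
\begin{eqnarray}
W_1&=&\kappa\dot\psi-\frac{e(1+a)}{m\gamma^2}B_1+\frac{\eta p}{2m}\dot\phi\cos\psi,\nonumber\\
W_2&=&-\dot\phi\sin\psi-\frac{e(1+a)}{m\gamma}B_2-\frac{\eta\dot p}{2m\gamma},\label{W}\\
W_3&=&\kappa\dot\phi\cos\psi-\frac{e(1+a)}{m\gamma^2}B_3-\frac{\eta p}{2m}\dot\psi .\nonumber
\end{eqnarray}
No approximation has been made. Below we write $w=W_1+iW_2$ and $s_+=s_1+is_2$.

Suppose now that $\eta=0$, $a>0$, and the magnetic field is uniform and vertical. We direct the $z$-axis so that $\Omega_B=-eB_z/m>0$ and denote
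\begin{equation}
\Omega_0=a\Omega_B,\qquad \Delta=\dot\phi-\frac{\Omega_B}{\gamma}=-\frac{eE_1}{p\cos\psi}.
\label{Del}
\end{equation}
The last equality is the projection of the Lorentz equation onto $\bm e_1$. Since $(1+a)/\gamma^2=a-\kappa/\gamma$, Eqs. (\ref{W}) become
\begin{equation}
W_3=(\Omega_0+\kappa\Delta)\cos\psi,\qquad
w=\kappa\dot\psi+i\left(\frac{\Omega_0}{\gamma}-\Delta\right)\sin\psi .
\label{Wu}
\end{equation}
These expressions hold for any electric field. Near the magic momentum, every term of $w$ contains a small factor in addition to the pitch angle.

\section{SOLUTION OF THE EQUATION OF SPIN MOTION WITH AN ERROR BOUND}

In this section $\bm W(t)$ is arbitrary and $|\bm s|\le1$. We put $\bm s=\chi^\dagger\bm\sigma\chi$, so that $2i\dot\chi=(\bm W\cdot\bm\sigma)\chi$. As in the theory of the invariant spin field \cite{DK,Yok,BEH}, we pass to a moving precession axis. Unlike the invariant spin field, this axis need not satisfy any equation. Let $\zeta(t)$ be any continuous, piecewise smooth complex function, and let
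$$
\chi=T(\zeta)\tilde\chi,\qquad
T(\zeta)=\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\zeta^*\\ \zeta&1\end{pmatrix}.
$$
The matrix $T(\zeta)$ rotates the spin through the angle $2\arctan|\zeta|$ about an axis orthogonal to $\bm e_3$. The new angular velocity is defined by $\tilde{\bm W}\cdot\bm\sigma=T^\dagger(\bm W\cdot\bm\sigma)T-2iT^\dagger\dot T$. The first column of this matrix gives
\begin{eqnarray*}
(1+|\zeta|^2)\tilde W_3&=&(1-|\zeta|^2)W_3+2\,{\rm Re}(\zeta^*w)+2\,{\rm Im}(\zeta^*\dot\zeta),\\
(1+|\zeta|^2)\tilde w&=&w-2W_3\zeta-w^*\zeta^2-2i\dot\zeta .
\end{eqnarray*}
We express $\dot\zeta$ through the residual
\begin{equation}
r=w-2W_3\zeta-2i\dot\zeta
\label{r}
\end{equation}
and arrive at
\begin{equation}
\tilde W_3=W_3+\frac{{\rm Re}\,[\zeta^*(w+r)]}{1+|\zeta|^2},\qquad
\tilde w=\frac{r-w^*\zeta^2}{1+|\zeta|^2}.
\label{Wt}
\end{equation}
Let us define
\begin{equation}
\Phi(t)=\int_0^t\tilde W_3\,dt,\qquad
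\Lambda(t)=2|\zeta(0)|+2|\zeta(t)|+\int_0^t|\tilde w|\,dt .
\label{Phi}
\end{equation}

Denote by $R_3(\Phi)$ the rotation through $\Phi$ about $\bm e_3$. The evolution of $\tilde\chi$ is given by $R_3(\Phi)Q$, where $Q$ is generated by the angular velocity $\tilde we^{-i\Phi}$, which has no third component. The evolution of the spin is therefore
$$
T(\zeta(t))\,R_3(\Phi)\,Q\,T(-\zeta(0))=R_3(\Phi)\left[T\!\left(\zeta(t)e^{-i\Phi}\right)Q\,T(-\zeta(0))\right].
$$
The product in square brackets is a continuous succession of rotations about axes orthogonal to $\bm e_3$. The sum of the absolute values of their angles does not exceed $\Lambda$. Let $\lambda$ be the accumulated angle along this succession. Then $|ds_3/d\lambda|\le1$ and $|ds_+/d\lambda|=|s_3|\le|s_3(0)|+\lambda$. Integration over $\lambda$ yields
\begin{equation}
\left|s_+(t)-e^{i\Phi(t)}s_+(0)\right|\le|s_3(0)|\,\Lambda+\frac{\Lambda^2}2 .
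\label{bound}
\end{equation}
In particular, for an initially longitudinal spin,
\begin{equation}
|\bm N\cdot\bm s-\cos\Phi|\le\Lambda^2/2 .
\label{long}
\end{equation}

Inequality (\ref{bound}) is valid for any fields, any trajectory, and any choice of $\zeta$. The coefficient $1/2$ in it cannot be reduced. Indeed, take $W_3={\rm const}$, $w=w_0e^{iW_3t}$ with real $w_0$, $\zeta=0$, and $\bm s(0)=\bm e_2$. The left side of Eq. (\ref{bound}) is then equal to $1-\cos\Lambda$.

\section{AVERAGING OF THE ANGULAR VELOCITY FOR ARBITRARY FOCUSING}

We shall make two choices of $\zeta$. The first is intended for quasiperiodic motion. Let $\bm W(t)$ be an absolutely convergent sum of harmonics, with $w=\sum_kw_ke^{i\omega_kt}$ and distinct $\omega_k$. We denote
$$
\Omega_3=\langle W_3\rangle,\quad M=\sup|w|,\quad M_3=\sup|W_3-\Omega_3|,\quad Z=\sum_k\frac{|w_k|}{2|\Omega_3-\omega_k|},
$$
suppose that $Z$ is finite, and take
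\begin{equation}
\zeta=\sum_k\frac{w_ke^{i\omega_kt}}{2(\Omega_3-\omega_k)} .
\label{zeta}
\end{equation}
Then $|\zeta|\le Z$ and $r=-2(W_3-\Omega_3)\zeta$. It follows from Eq. (\ref{Wt}) that
$$
|\tilde w|\le2M_3Z+MZ^2,\qquad |\tilde W_3-W_3-{\rm Re}(\zeta^*w)|\le2M_3Z^2+MZ^3 .
$$
The function $\tilde W_3$ is almost periodic, so the limit $\omega_a=\lim_{t\to\infty}\Phi/t$ exists. We call it the g$-$2 frequency. Calculating $\langle\zeta^*w\rangle$, we obtain
\begin{equation}
\omega_a=\langle W_3\rangle+\sum_k\frac{|w_k|^2}{2(\Omega_3-\omega_k)}+{\cal R},\qquad |{\cal R}|\le2M_3Z^2+MZ^3 .
\label{wa}
\end{equation}
The phase $\Phi$ describes the polarization with the accuracy (\ref{bound}), where
\begin{equation}
\Lambda\le4Z+(2M_3Z+MZ^2)\,t .
\label{Lam}
\end{equation}
The sum in Eq. (\ref{wa}) has the familiar form of a second-order spin tune shift (cf. Refs. \cite{Yok,HC}). Here, however, $W_3$ and $w_k$ are taken on the true nonlinear trajectory, and the remainder is bounded. A harmonic which is too close to $\Omega_3$ may be omitted from $\zeta$; it is then simply added to $r$.

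Eq. (\ref{wa}) also covers the EDM. The constant term $w_0=\eta\langle p\dot\phi\cos\psi\rangle/(2m)$ following from Eq. (\ref{W}) gives the known tilt $w_0/\Omega_3\approx\eta\beta/(2a)$ of the precession axis.

For the uniform magnetic field and $\eta=0$, Eqs. (\ref{Wu}) and (\ref{wa}) lead to
\begin{equation}
\begin{array}{c}
\displaystyle\omega_a=\Omega_0(1-C_p-C_e-C_\bot)+{\cal R},\\[2mm]
\displaystyle C_p=\langle1-\cos\psi\rangle,\qquad C_e=-\frac{\langle\kappa\Delta\cos\psi\rangle}{\Omega_0},\qquad
C_\bot=-\sum_k\frac{|w_k|^2}{2\Omega_0(\Omega_3-\omega_k)} .
\end{array}
\label{C}
\end{equation}

This result can be checked for a small vertical oscillation $\psi=\sum_k\psi_ke^{i\omega_kt}$. To first order, $w_k=i(\kappa\omega_k+\Omega_0/\gamma)\psi_k$. Combining the terms with $\pm\omega_k$, we get
\begin{equation}
C_p+C_\bot=\frac12\sum_k|\psi_k|^2\left[1-\frac{\Omega_0^2/\gamma^2+\kappa(\kappa+2/\gamma)\omega_k^2}{\Omega_0^2-\omega_k^2}\right].
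\label{Far}
\end{equation}
For $\psi=\psi_0\cos\omega_vt$, this is Farley's formula \cite{FPL,Sil} with his factor $f=1+\kappa$. In the Fermilab ring, $\gamma=29.3$ and $\omega_v\approx10\,\Omega_0$, and the leading term of $C_\bot$ is about $10^{-5}C_p$.

The second choice of $\zeta$ needs no assumption about the trajectory. We keep the uniform magnetic field, introduce a reference momentum $p_0$, and denote $R=p_0/(m\Omega_B)$, $P=p/p_0$, $y=z/R$. The term $i\Omega_0\sin\psi/\gamma$ in $w$ is nearly a total derivative, because $a\dot y=\Omega_0P\sin\psi/\gamma$. We therefore take $\zeta=ay/2$. Eqs. (\ref{r}) and (\ref{Wt}) give
\begin{equation}
\begin{array}{c}
\displaystyle\Phi=\int_0^t\left[(\Omega_0+\kappa\Delta)\cos\psi+\frac{ay\,(\kappa\dot\psi-ayW_3/2)}{1+a^2y^2/4}\right]dt,\\[4mm]
\displaystyle\Lambda\le a|y(0)|+a|y(t)|+\int_0^t\left(|r|+\frac{a^2y^2}{4}|w|\right)dt,\\[4mm]
\displaystyle r=\kappa\dot\psi-ayW_3-i\left[\Delta+(P-1)\frac{\Omega_0}{\gamma}\right]\sin\psi .
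\end{array}
\label{univ}
\end{equation}
Together with Eq. (\ref{bound}), these formulas determine the polarization on every trajectory, including resonant and chaotic ones. The size of the bounds is considered in Section VIII.

\section{PITCH AND ELECTRIC FIELD CORRECTIONS THROUGH THIRD ORDER}

It remains to calculate the averages in Eq. (\ref{C}), which is a problem of particle motion only. Let $p_0$ be the magic momentum, $\omega_c=\Omega_B/\gamma_0=\beta_0/R$, and let the potential energy in the static electric field be $p_0\beta_0U$. The position of the particle is given by the azimuth $\theta$, the radius $R(1+x)$, and $y$. We define $\delta$ so that the momentum at $U=0$ equals $p_0(1+\delta)$. Quantities taken at this momentum carry the index $\delta$. Conservation of energy means that
\begin{equation}
\gamma=\gamma_\delta-\gamma_0\beta_0^2U,\qquad P^2=(1+\delta)^2-2\frac{\gamma_\delta}{\gamma_0}U+\beta_0^2U^2 .
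\label{en}
\end{equation}
The quantities $\delta,x,y,\psi,\phi-\theta$, and $R\nabla U$ are regarded as being of first order, and $U$ as being of second order. The symbol $O_k$ stands for terms of order $k$ and higher. Since $\kappa=(P^2-1)/\gamma$ and $\Omega_0=\omega_c/(\beta_0^2\gamma_0)$, we have
\begin{equation}
\frac{\kappa}{\Omega_0}=\frac{\beta_0^2}{\omega_c}\left[2\delta+(1-2\beta_0^2)\delta^2-2U+O_3\right],\qquad
\Delta=\omega_c\,(U_x+O_2),
\label{kap}
\end{equation}
where the indices $x,y$ of $U$ denote derivatives.

Any stored particle obeys two exact relations. The difference $\phi-\theta$ is bounded, so $\langle\dot\phi\rangle$ is the revolution frequency $\omega_{rev}$. The product $zp_z$ is also bounded, so its derivative averages to zero. Hence
\begin{equation}
\langle\Delta\rangle=\omega_{rev}-\Omega_B\langle\gamma^{-1}\rangle,\qquad
\langle p\beta\sin^2\psi\rangle=p_0\beta_0\langle yU_y\rangle .
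\label{sum}
\end{equation}
By Eq. (\ref{en}), $\Omega_B\langle\gamma^{-1}\rangle=\Omega_B/\gamma_\delta+\omega_c(\beta_0^2\langle U\rangle+O_3)$. We write $\kappa=\kappa_\delta+(\kappa-\kappa_\delta)$ in Eq. (\ref{C}) and use Eqs. (\ref{kap}) and (\ref{sum}). The result is
\begin{eqnarray}
C_e&=&-\frac{\kappa_\delta}{\Omega_0}\left(\omega_{rev}-\frac{\Omega_B}{\gamma_\delta}\right)+2\beta_0^4\delta\langle U\rangle+2\beta_0^2\langle UU_x\rangle+O_4,\label{Ceg}\\
C_p&=&\frac{p_0\beta_0}{2p_\delta\beta_\delta}\langle yU_y\rangle+O_4 .\label{Cpg}
\end{eqnarray}
The potential has not been expanded in $x$ and $y$. Therefore, Eqs. (\ref{Ceg}) and (\ref{Cpg}) allow for misalignments, coupling, and multipoles which are strong on the scale of the aperture.

Explicit formulas can be obtained for a lattice with a median plane, whose potential is
\begin{equation}
U=\frac n2(y^2-x^2)+ux^3+vxy^2+O_4 .
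\label{U}
\end{equation}
Here $n,u,v$ are arbitrary functions of $\theta$ with the period $2\pi/S$. The Laplace equation requires $6u+2v=n$. We suppose that the linear motion is stable and that the tunes are away from the resonances $k_x\nu_x+k_y\nu_y=jS$ with $0<|k_x|+|k_y|\le3$.

With $\theta$ as the independent variable and momenta in units of $p_0$, the Hamiltonian is
\begin{equation}
K=-(1+x)\sqrt{P^2-p_x^2-p_y^2}+\frac{(1+x)^2}2 .
\label{K}
\end{equation}
Since $d\theta/dt=\omega_c(\gamma_0/\gamma)\sqrt{P^2-p_x^2-p_y^2}/(1+x)$, Eq. (\ref{en}) gives
\begin{equation}
\frac{\partial K}{\partial\delta}=-\frac{\beta_\delta}{R}\frac{dt}{d\theta},\qquad
\frac{\partial K}{\partial U}=\omega_c\frac{dt}{d\theta}.
\label{dK}
\end{equation}
Substituting $P=1+\delta-U+\delta U/\gamma_0^2+O_4$, we find $K=-1/2-\delta+K_2+K_3+O_4$, where
\begin{eqnarray*}
K_2&=&\tfrac12\left[p_x^2+p_y^2+(1-n)x^2+ny^2\right]-x\delta,\\
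K_3&=&ux^3+vxy^2+\tfrac12n(x-\delta/\gamma_0^2)(y^2-x^2)+\tfrac12(x-\delta)(p_x^2+p_y^2).
\end{eqnarray*}

Let a prime denote $d/d\theta$ and a bar the average over $\theta$. The linear motion is $x=D\delta+x_b$, where $D$ is the periodic solution of
\begin{equation}
D''+(1-n)D=1 .
\label{D}
\end{equation}
The momentum compaction factor is $\alpha=\overline D$. Let $J_x,J_y$ be the actions, $b_x,b_y$ the Courant-Snyder amplitude functions \cite{CS} in units of $R$, and $g_i=(1+b_i'^2/4)/b_i$. The averages of $x_b^2$, $x_bx_b'$, and $x_b'^2$ over the betatron phase are $J_xb_x$, $J_xb_x'/2$, and $J_xg_x$. The same relations hold for $y$.

A canonical transformation periodic in $\theta$ reduces $K$ to a normal form ${\cal K}(J_x,J_y,\delta)$. The average over $\theta$ of the derivative of $K$ with respect to any parameter equals the derivative of ${\cal K}$ at fixed actions, because the generating function contributes only a total derivative. Applied to $K_2$, this rule gives the term $-\alpha\delta^2/2$. The cubic part of ${\cal K}$ is the average of $K_3$ over the linear motion. Thus
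\begin{equation}
{\cal K}=-\frac12-\delta-\frac\alpha2\delta^2+\xi_0\delta^3+(\nu_x+\xi_x\delta)J_x+(\nu_y+\xi_y\delta)J_y+O_4,
\label{NF}
\end{equation}
where
\begin{eqnarray}
\xi_0&=&\overline{uD^3-\tfrac12n(D-\gamma_0^{-2})D^2+\tfrac12(D-1)D'^2},\nonumber\\
\xi_x&=&\overline{\left[3uD-\tfrac12n(3D-\gamma_0^{-2})\right]b_x+\tfrac12(D-1)g_x+\tfrac12D'b_x'},\label{xi}\\
\xi_y&=&\overline{\left[vD+\tfrac12n(D-\gamma_0^{-2})\right]b_y+\tfrac12(D-1)g_y}.\nonumber
\end{eqnarray}
The quantities $\xi_x$ and $\xi_y$ are the chromaticities. For constant $n$, they agree with those of Ref. \cite{KS} when $u=v=0$ and with those of Ref. \cite{VMB} when $u=0$, $v=n/2$.

The first of Eqs. (\ref{dK}) now gives
\begin{equation}
\frac{\beta_\delta}{R\,\omega_{rev}}=1+\alpha\delta-3\xi_0\delta^2-\xi_xJ_x-\xi_yJ_y+O_3 ,
\label{rev}
\end{equation}
which contains the known connection between path lengthening and chromaticity \cite{Shoji}. Since $\Omega_B/\gamma_\delta=\beta_\delta/[R(1+\delta)]$ and $\beta_\delta=\beta_0(1+\delta/\gamma_0^2+O_2)$, we obtain
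$$
\frac{\omega_{rev}-\Omega_B/\gamma_\delta}{\omega_c}=-(\alpha-1)\delta+\left[(\alpha-1)(\alpha+\beta_0^2)+3\xi_0\right]\delta^2+\xi_xJ_x+\xi_yJ_y+O_3 .
$$
The other two averages in Eq. (\ref{Ceg}) are needed only for the linear motion:
\begin{eqnarray*}
2\langle U\rangle&=&\overline{nb_y}\,J_y-\overline{nb_x}\,J_x-\overline{nD^2}\,\delta^2+O_3,\\
2\langle UU_x\rangle&=&\langle n^2(x^3-xy^2)\rangle+O_4=\delta\left(\overline{n^2D^3}\,\delta^2+3\,\overline{n^2Db_x}\,J_x-\overline{n^2Db_y}\,J_y\right)+O_4 .
\end{eqnarray*}
Collecting the terms, we arrive at the electric field correction
\begin{equation}
C_e=2\beta_0^2(\alpha-1)\delta^2+\beta_0^2\delta\left(c_0\delta^2+c_xJ_x+c_yJ_y\right)+O_4,
\label{Ce3}
\end{equation}
with
\begin{eqnarray}
c_0&=&(\alpha-1)(1-4\beta_0^2-2\alpha)-6\xi_0-\beta_0^2\,\overline{nD^2}+\overline{n^2D^3},\nonumber\\
c_x&=&-2\xi_x-\beta_0^2\,\overline{nb_x}+3\,\overline{n^2Db_x},\label{cc}\\
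c_y&=&-2\xi_y+\beta_0^2\,\overline{nb_y}-\overline{n^2Db_y}.\nonumber
\end{eqnarray}

To find the pitch correction, we multiply the $y$-dependent terms of $U$ by a parameter $\mu$. This changes $\nu_y$, $b_y$, and $\xi_y$, but not $D$. At $\mu=1$ we have $\partial U/\partial\mu=yU_y/2+O_4$, and the second of Eqs. (\ref{dK}) gives $\langle yU_y\rangle=2(\omega_{rev}/\omega_c)\,\partial{\cal K}/\partial\mu+O_4$. Eqs. (\ref{Cpg}), (\ref{NF}), and (\ref{rev}) then yield
\begin{equation}
C_p=J_y\left[1-(1+\alpha)\delta\right]\frac{\partial(\nu_y+\xi_y\delta)}{\partial\mu}\bigg|_{\mu=1}+O_4,\qquad
\frac{\partial\nu_y}{\partial\mu}\bigg|_{\mu=1}=\frac12\,\overline{nb_y}.
\label{Cp3}
\end{equation}

For continuous focusing, $D=\alpha=1/(1-n)$, $b_x=1/\sqrt{1-n}$, and $b_y=1/\sqrt n$. With $6u+2v=n$, Eqs. (\ref{cc}) reduce to
\begin{equation}
\begin{array}{c}
c_0=nD(1-4\beta_0^2)+nD^2(2\beta_0^2-5)+D^3(3n+n^2-6u),\\[1mm]
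c_x=Db_x(n+5n^2-6u),\qquad c_y=-Db_y(n+3n^2-6u).
\end{array}
\label{smooth}
\end{equation}

Eqs. (\ref{sum})--(\ref{rev}) provide one more check, since the orbital calculation does not require $p_0$ to be magic. For constant $n$ and $u=v=\delta=J_x=0$, they give $\langle\Delta\rangle=\omega_cn^2\langle y^2\rangle/(1-n)$. The sum of $-\kappa\langle\Delta\rangle/\Omega_0$ and expression (\ref{Far}) reproduces the pitch correction found in Ref. \cite{KS} for electric focusing at an arbitrary momentum.

\section{CORRECTIONS IN A RING WITH DISCRETE QUADRUPOLES}

At leading order, $x_e=\alpha\delta$ and $\langle y^2\rangle=J_y\overline{b_y}$. Eqs. (\ref{Ce3}) and (\ref{Cp3}) then keep the form (\ref{std}), but with two different indices:
\begin{equation}
C_e=2n_e(1-n_e)\beta_0^2x_e^2,\quad n_e=1-\frac1\alpha;\qquad
C_p=\frac{n_p}2\langle y^2\rangle,\quad n_p=\frac{\overline{nb_y}}{\overline{b_y}} .
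\label{two}
\end{equation}
The index $n_p=\langle y'^2\rangle/\langle y^2\rangle$ is the mean of $(\nu_y+jS)^2$ weighted with the squared Floquet harmonics of $y$. Therefore, $n_p\ge\nu_y^2$ whenever $\nu_y\le S/2$. The replacement of the field index by $\nu_y^2$ can only underestimate the pitch correction.

Let each period consist of a quadrupole of angular length $l$ with $n=k^2<1$ and a gap of angular length $h$, and let $q=\sqrt{1-k^2}$. Measuring $\theta$ from the center of each element, we have $D=q^{-2}+A_1\cos q\theta$ in the quadrupole and $D=1+A_2\cos\theta$ in the gap. Continuity of $D$ and $D'$ gives
$$
-qA_1\sin\frac{ql}2=A_2\sin\frac h2=\frac{k^2}{q^2\cot(h/2)+q\cot(ql/2)},
$$
and the average of $D$ is
\begin{equation}
\alpha=1+\frac{k^2}{q^2(l+h)}\left[l-\frac{2k^2}{q^2\cot(h/2)+q\cot(ql/2)}\right].
\label{alpha}
\end{equation}

The vertical phase advance per period, $\sigma=(l+h)\nu_y$, satisfies $\cos\sigma=\cos kl-(kh/2)\sin kl$. Replacing $k$ by $k\sqrt\mu$ and differentiating, we find
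$$
\overline{nb_y}=\frac{k\left[(l+h/2)\sin kl+(klh/2)\cos kl\right]}{(l+h)\sin\sigma}.
$$
This also determines the integral of $b_y$ over the quadrupole. In the gap, at the distance $\tau$ from its entrance, the transfer matrix of the period gives $b_y\sin\sigma=h\cos kl+[1/k-k\tau(h-\tau)]\sin kl$. After integration over $\tau$, we obtain
\begin{equation}
n_p=k^2\,\frac{(l+h/2)\sin kl+(klh/2)\cos kl}{(l+3h/2-k^2h^3/6)\sin kl+kh(l/2+h)\cos kl}.
\label{np}
\end{equation}
For weak focusing, $n_p=\bar n(1+\bar nh^2/6+\ldots)$, where $\bar n=k^2l/(l+h)$.

For example, take $S=4$, $l=39^\circ$, and $\bar n=0.108$. This is the Fermilab ring with the two sections of each quadrupole merged. Then
$$
n_e=0.1072,\qquad \nu_y^2=0.1088,\qquad n_p=0.1096 .
$$
Compared with Eqs. (\ref{std}) at $n=\bar n$, the pitch correction is larger by 1.5\% and the electric field correction is smaller by 0.7\%. Each change is about 3 ppb. Any other arrangement of the sections is treated in the same way.

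\section{DISCUSSION}

Let us evaluate the bounds for the conditions of the Fermilab experiment, where $\omega_c/\Omega_0=29.3$ and the quadrupoles have $n\approx0.25$. Consider a muon with $\delta=1.5\times10^{-3}$ and with rms values of $x$, $y$, and $\psi$ equal to $2.4\times10^{-3}$, $1.8\times10^{-3}$, and $6\times10^{-4}$. We use $\Delta\approx-\omega_cnx$, $\dot\psi\approx-\omega_cny$, and the Schwarz inequality. The terms $\Delta\sin\psi$, $ayW_3$, and $\kappa\dot\psi$ in Eq. (\ref{univ}) then contribute to $\langle|r|\rangle/\Omega_0$ at most about $7\times10^{-6}$, $2\times10^{-6}$, and $1\times10^{-6}$. After one dilated lifetime, $\Omega_0t\approx93$ and $\Lambda^2/2\approx4\times10^{-7}$. This corresponds to 5 ppb of the accumulated phase, even if the trajectory is exactly at a spin resonance. This relative bound grows linearly with time.

Away from resonances the bound is much stronger. The main harmonics give $Z\approx\psi_0\Omega_0/(2\gamma\omega_v)\approx1.5\times10^{-6}$. Suppose only that $Z\le10^{-5}$, $M_3\le3\times10^{-5}\Omega_0$, and $M\le3\times10^{-4}\Omega_0$. Then $|{\cal R}|<10^{-14}\Omega_0$. Moreover, Eqs. (\ref{long}) and (\ref{Lam}) give $|\bm N\cdot\bm s-\cos\Phi|<10^{-9}$ throughout the storage time, $\Omega_0t\le10^3$. Spin tracking can thus be replaced by the averaging of Eq. (\ref{Wu}) along the trajectory.

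These results also bear on the fitting function. In Ref. \cite{Sil}, the correction $\psi_0^2(1-\cos2\Omega_0t)/4$ was obtained for the rotation of the horizontal projection of the spin, and its oscillatory part was recommended for fitting. In a cosine, this part would produce a third harmonic with the amplitude $\psi_0^2/16\approx5\times10^{-8}$, well above the last bound. However, $\dot\Phi$ contains only the frequencies of the particle motion. The oscillation at $2\Omega_0$ is a property of the projection angle, and it should not be included in a fit to the longitudinal polarization.

The third-order terms in Eq. (\ref{Ce3}) are odd in $\delta$. For the same muon, Eqs. (\ref{smooth}) with $n=0.108$ and $u=0$ give about $-1.0$, $+0.8$, and $-0.8$ ppb for the terms with $c_0$, $c_x$, and $c_y$. Like the effects of discreteness, they are well below the present experimental uncertainty.

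Eq. (\ref{Ce3}) has a consequence which cannot be seen from Eq. (\ref{std}). The leading electric field correction vanishes in any lattice with $\alpha=1$. By Eq. (\ref{D}), such a lattice is obtained from any positive periodic function $D$ with unit mean by putting $n=(D''+D-1)/D$. For instance,
\begin{equation}
D=1+\epsilon\cos4\theta,\qquad n=-\frac{15\epsilon\cos4\theta}{1+\epsilon\cos4\theta}.
\label{ag}
\end{equation}
For a weakly modulated focusing function $G=G_0+G_1\cos S\theta+\ldots$, the tune is given by $\nu^2\approx G_0+G_1^2/[2(S^2-4G_0)]$. Here $\bar n\approx15\epsilon^2/2$, so that
$$
\nu_y^2=\frac{465}{32}\epsilon^2+O(\epsilon^4),\qquad \nu_x^2=1+\frac{15}8\epsilon^2+O(\epsilon^4).
$$
Both oscillations are stable for small $\epsilon\ne0$.

The third-order terms can be removed as well. With $v=n/2-3u$, the free function $u(\theta)$ enters $c_0$, $c_x$, and $c_y$ only through $-6\,\overline{uD^3}$, $-6\,\overline{uDb_x}$, and $6\,\overline{uDb_y}$. All three coefficients can therefore be cancelled if $D^2$, $b_x$, and $b_y$ are linearly independent. The amplitude functions satisfy $b'''+4Gb'+2G'b=0$ with $G=1-n$ and $G=n$, respectively. Solving this equation in powers of $\epsilon$, we find the leading coefficients of $\cos4\theta$ and $\cos8\theta$ relative to the mean:
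$$
D^2:\ \left(2\epsilon,\ \tfrac12\epsilon^2\right),\qquad
b_x:\ \left(\tfrac52\epsilon,\ \tfrac{11}{16}\epsilon^2\right),\qquad
b_y:\ \left(-\tfrac{15}8\epsilon,\ \tfrac{915}{1024}\epsilon^2\right).
$$
These three points are not collinear, which proves the independence for small $\epsilon\neq0$. Thus, there are stable rings with a uniform magnetic field and purely electric focusing in which $C_e=O_4$.

The idea of making the mean field independent of the orbit goes back to the magnetic rings proposed by Farley \cite{FR} and Silenko \cite{Sil10}. Other ways to suppress the corrections are discussed in Refs. \cite{KS,Canton}. We do not claim that lattice (\ref{ag}) is a practical design. For $\nu_y=0.33$, it needs a gradient about five times the present one and has $\nu_x\approx1.007$, which makes the orbit sensitive to field errors.

Finally, the limits of the treatment should be stated. Eqs. (\ref{bound}), (\ref{wa}), (\ref{C}), and (\ref{univ}) are rigorous under the assumptions made. The lattice formulas of Sections VI and VII are terms of a perturbation series for the particle motion, and their remainders are specified only by order. They refer to a uniform magnetic field; inhomogeneities must be included through Eqs. (\ref{W}). Detector acceptance and particle losses have not been considered. All numbers above are evaluations of the formulas, and no tracking has been performed.

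\section{SUMMARY}

The exact equation of spin motion has been written in axes in which the measured polarization is a component of the spin. Its solution has been obtained with an explicit error bound for arbitrary fields and trajectories. For a uniform magnetic field with arbitrary electric focusing, the g$-$2 frequency has been expressed through averages along the true trajectory. The known pitch formulas follow as special cases. The pitch and electric field corrections have been calculated through third order for an arbitrary lattice. At leading order they are governed by two different field indices, which have been found in closed form for discrete quadrupoles. Lattices in which the electric field correction vanishes through third order have been shown to exist.

\end{document}
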